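\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sdim}{sdim}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\s{\sigma}
\def\La{\Lambda}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\ca{\mathcal A}
\def\co{\mathcal O}
\def\cp{\mathcal P}
\def\cs{\mathcal S}
\def\cw{\mathcal W}
\def\cy{\mathcal Y}
\def\cz{\mathcal Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Newton strata for inseparable polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ca_{g,d}$ be the moduli space of $g$-dimensional abelian varieties in characteristic $p$ with a polarization of degree $d^2$, and let $n=v_p(d)$. The dimensions of its Newton strata are known for $n=0$, and they can be larger for $n>0$. We prove that the excess is at most $\lfloor n(n+2)/6\rfloor$, with equality for every Newton polygon whose midpoint has height at least $n$. In particular, the supersingular locus has dimension exactly $\lfloor g^2/4\rfloor+\lfloor n(n+2)/6\rfloor$ for $g\ge 2n$. We also show that the components attaining the bound have the specialization property that Grothendieck conjectured for $p$-divisible groups.
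\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $\ca_{g,d}$ be the moduli stack over $k$ of abelian varieties of dimension $g$ with a polarization of degree $d^2$. Norman and Oort \cite{NO} proved that the dimensions of its $p$-rank strata do not depend on $d$. This is false for the finer {\it Newton strata}: already for $g=3$, the supersingular locus has dimension $2$ if $d=1$, but dimension $3$ for suitable $d$ divisible by $p$ \cite{KO}. Oort \cite{O3} studied the smallest and largest dimensions that occur when $d$ is allowed to vary. For the supersingular locus the bounds are $\lfloor g^2/4\rfloor$ and $g(g-1)/2$. To our knowledge, the dimension for a given $d$ divisible by $p$ was known only in special cases. In this paper we determine it whenever the Newton polygon is far enough from the ordinary one, in terms of $d$.

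\

Let $\xi$ be a symmetric Newton polygon, viewed as a convex function on $[0,2g]$ with $\xi(0)=0$ and $\xi(2g)=g$. We denote by $\cw_\xi\subset\ca_{g,d}$ the locally closed locus with Newton polygon $\xi$, and by $\cs_{g,d}$ the supersingular locus. We write $\xi'\prec\xi$ if $\xi'$ lies on or above $\xi$. Set
$$\sdim(\xi)=\sharp\{(x,y)\in\ZZ^2;\ 0<x\le g,\ \xi(x)\le y<x\}.$$

\begin{thm}[\cite{LO}, {\cite[Theorem 4.1]{O1}}]\label{known}
If $d=1$, then $\dim\cw_\xi=\sdim(\xi)$. In particular, $\dim\cs_{g,1}=\lfloor g^2/4\rfloor$.
\end{thm}

Throughout the paper $p$ is arbitrary, and we put
$$n=v_p(d),\qquad e(n)=\Big\lfloor\frac{n(n+2)}6\Big\rfloor .$$
Thus $e(n)=0,0,1,2,4,5,8,10,\dots$ for $n=0,1,2,\dots$. Our first result concerns the supersingular locus.

\begin{thm}\label{ss}
If $g\ge 2n$, then
$$\dim\cs_{g,d}=\Big\lfloor\frac{g^2}4\Big\rfloor+\Big\lfloor\frac{n(n+2)}6\Big\rfloor .$$
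If $g\le 2n-2$, the dimension is strictly smaller than the right-hand side.
\end{thm}

This is a special case of the following statement on all Newton strata.

\begin{thm}\label{all}
Let $\xi$ be a symmetric Newton polygon.

(a) We have $\dim\cw_\xi\le\sdim(\xi)+e(n)-\max\{0,\,n-\lceil g/2\rceil\}$.

(b) If $\xi(g)\ge n$, then $\dim\cw_\xi=\sdim(\xi)+e(n)$.
\end{thm}

When $\xi(g)<n$ we obtain only the upper bound (a). We also show that a component attaining the value $\sdim(\xi)+e(n)$ specializes to every higher polygon.

\begin{thm}\label{spec}
Let $Z$ be an irreducible component of $\cw_\xi$ of dimension $\sdim(\xi)+e(n)$. For each $\xi'\prec\xi$, the closure of $Z$ contains an irreducible component of $\cw_{\xi'}$ of dimension $\sdim(\xi')+e(n)$.
\end{thm}

\

The problem is local, and concerns Dieudonn\'e lattices $M\subset M^\vee$ in a symplectic isocrystal. The stabilizer of such a lattice in the symplectic group need not be parahoric, so the dimension formulas for affine Deligne--Lusztig varieties do not apply.

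In \S\ref{levi} we use Lang's theorem to pass to the Siegel Levi subgroup, adapting the reduction method of G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR}. In our situation the fiber dimension jumps, and the jump is the dimension of a space of alternating forms on a Dieudonn\'e module of length $n$. This leads to two questions on finite Dieudonn\'e modules. In \S\ref{maps} we bound the space of maps from a varying lattice to a fixed module in terms of its filtrations. In \S\ref{families} we bound the space of modules admitting a filtration of a given type, counting flags one step at a time as in Spaltenstein \cite{S}. In \S\ref{proofs} these bounds are combined to treat the supersingular case. We pass to other polygons by purity, using an argument of Viehmann \cite{V} and Hamacher \cite{H}.

\section{Preliminaries}
\subsection{}\label{conv}
The results do not depend on $k$, and we take it to be uncountable. Let $W$ be its ring of Witt vectors, $L=W[1/p]$, and $\s$ the Frobenius automorphism. Let $R=W[F,V]$ be the Dieudonn\'e ring. We write $\ell$ for the length of a $W$-module. A {\it Dieudonn\'e lattice} in an isocrystal is a $W$-lattice stable under $F$ and $V=pF^{-1}$. An isocrystal is {\it supersingular} if its only slope is $1/2$.

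We work with perfect varieties over $k$. A $W$-module $X$ of finite length is a variety of dimension $\ell(X)$, and the lattices in an $L$-vector space form an increasing union of varieties \cite{Z}, \cite{BS}. All sets below are countable unions of constructible sets, on which our maps are algebraic. Their dimension is the supremum of the dimensions of the pieces. Since $k$ is uncountable, the usual upper and lower estimates by dimensions of fibers are valid.

\subsection{}\label{product}
Let $N$ be the symplectic isocrystal with Newton polygon $\xi$, so that $\<Fx,y\>=\<x,Vy\>^\s$. It is unique up to isomorphism \cite[3.12]{O2}. Let $\cz_n(\xi)$ be the set of Dieudonn\'e lattices $M\subset N$ with $M\subset M^\vee$ and $\ell(M^\vee/M)=2n$. This is the Rapoport--Zink space whose components give the isogeny leaves of $\cw_\xi$.

By \cite[3.13 \& 5.3]{O2}, each component of $\cw_\xi$ is, up to finite morphisms, the product of a central leaf and an isogeny leaf, and the dimension $c(\xi)$ of a central leaf depends only on $\xi$. Hence $\dim\cw_\xi=c(\xi)+\dim\cz_n(\xi)$. By Theorem \ref{known},
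$$\delta_n(\xi):=\dim\cw_\xi-\sdim(\xi)=\dim\cz_n(\xi)-\dim\cz_0(\xi).$$
In particular we may assume $d=p^n$. Let $\xi_g$ be the supersingular polygon. Then $c(\xi_g)=0$.

Let $\xi^+$ be obtained from $\xi$ by adding one slope $0$ and one slope $1$. A Dieudonn\'e lattice is the direct sum of its ordinary and local-local parts, and there are only countably many choices for the former. Therefore
\begin{equation}\label{ord}
\delta_n(\xi^+)\ge\delta_n(\xi).
\end{equation}

\subsection{}\label{purity}
We use two forms of purity. Let $Z\subset\ca_{g,d}$ be closed and irreducible, with generic Newton polygon $\xi$. The locus in $Z$ where the polygon differs from $\xi$ is empty or of pure codimension one \cite[Theorem 4.1]{JO}. The same holds for the locus where the polygon does not pass through a given break point of $\xi$ \cite[Theorem 1.1]{Y}.

We also use a theorem of Chai: every nonempty closed subset of $\ca_{g,1}$ over $\bar\FF_p$ which is stable under the prime-to-$p$ Hecke correspondences contains a supersingular point. See \cite{C} and \cite[\S 9]{CO}.

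\begin{lem}\label{closure}
The closure of each irreducible component of $\cw_\xi$ meets $\cs_{g,d}$. Moreover, $\delta_n(\xi)\le\delta_n(\xi_g)$.
\end{lem}
\begin{proof}
Let $C$ be the union of those closures of components which miss $\cs_{g,d}$. Prime-to-$p$ Hecke correspondences are finite \'etale and preserve Newton polygons, so they preserve $C$. Consider the isogenies of degree $p^n$ from a point of $C$ to a principally polarized abelian variety, compatible with the polarizations. Every point of $C$ admits such an isogeny. Their moduli space is proper over $\ca_{g,1}$, so their targets form a closed Hecke-stable subset without supersingular points. By Chai's theorem, $C$ is empty.

Now let $Z_0$ be the closure of a component, and fix a supersingular point $x\in Z_0$. As long as $Z_i\not\subset\cs_{g,d}$, let $Z_{i+1}$ be a component through $x$ of the locus in $Z_i$ where the polygon is not the generic one. At each step the dimension drops by one, and $\sdim$ of the generic polygon drops by at least one. Hence $\dim Z_0-\sdim(\xi)\le\dim\cs_{g,d}-\sdim(\xi_g)$.
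\end{proof}

\subsection{}
Let $(E,\Phi)$ be an isocrystal of slope zero. For a lattice $\La\subset E$, set $\La^+=\La+\Phi\La$ and $r(\La)=\ell(\La^+/\La)$. Let $\La^*$ be the dual lattice in $\Hom_L(E,L)$, which we again regard as an isocrystal of slope zero. For lattices $\La\subset\La'$, set
$$H(\La,\La')=\{t\in\La';\ (\Phi-1)t\in\La^+\}/\La .$$

\begin{lem}\label{lang}
(a) The map $\Phi-1$ is surjective on $E$. For a lattice $\Gamma\supset\La^+$, the group $(\Phi-1)^{-1}(\Gamma)/\La$ has dimension $\ell(\Gamma/\La)$.

(b) We have $\dim H(\La,\La')-r(\La)=\dim H(\La'^*,\La^*)-r(\La')$.
\end{lem}
\begin{proof}
(a) Choose $\Phi$-stable lattices $E_1\subset\La$ and $E_2\supset\Gamma$. By Lang's theorem, $\Phi-1$ is surjective on $E_2$ and has finite kernel on $E_2/E_1$. So the preimage of $\Gamma/E_1$ in $E_2/E_1$ has dimension $\ell(\Gamma/E_1)$. Divide by $\La/E_1$ and let $E_2$ grow.

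(b) The group $H(\La,\La')$ is the kernel of $u=\Phi-1:\La'/\La\to\La'^+/\La^+$. Consider the transpose
$$u^*=\Phi^{-1}-1:(\La^+)^*/(\La'^+)^*\to\La^*/\La'^* .$$
Suppose the lattices are defined over a finite field. On points over each of its finite extensions, $u$ and $u^*$ are adjoint for the perfect trace pairings. Counting points gives
$$\dim\ker u-\dim\ker u^*=\ell(\La'/\La)-\ell(\La'^+/\La^+)=r(\La)-r(\La').$$
Both sides are constructible functions of $(\La,\La')$ defined over $\FF_p$, so this holds for all lattices.

Put $C=\La'^*$. Then $\ker u^*=\{\beta\in\La^*;\ (\Phi-1)\beta\in\Phi C\}/(C\cap\Phi C)$. The natural map from this group to $H(C,\La^*)$ is injective. It is surjective, because $(\Phi-1)\beta=c+\Phi c'$ with $c,c'\in C$ implies $(\Phi-1)(\beta+c)\in\Phi C$.
\end{proof}

\begin{lem}\label{hom}
Let $M\subset N$ and $M'\subset N'$ be Dieudonn\'e lattices in supersingular isocrystals of ranks $2m$ and $2m'$. Put $E=\Hom_L(N,N')$, $\Phi t=FtF^{-1}$ and $\La=\Hom_W(M,M')$.

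(a) An element $t\in E$ induces an $R$-linear map $M\to N'/M'$ if and only if $(\Phi-1)t\in\La^+$. Moreover, $\dim\Hom_R(M,N'/M')=r(\La)=mm'$.

(b) If $X=M''/M'$ for a Dieudonn\'e lattice $M''\supset M'$, then
$$\dim\Hom_R(M,X)=\dim\Hom_R(X,N/M).$$
\end{lem}
\begin{proof}
(a) Write $M=A_0\oplus A_1$ with $FM=A_0\oplus pA_1$, and similarly for $M'$. Then $\La^+=\La+p^{-1}\Hom_W(A_1,A_0')$, so $r(\La)=mm'$. For $u=(\Phi-1)t$ we have $Ft-tF=uF$ and $Vt-tV=-Vu$. So $R$-linearity means $u(FM)\subset M'$ and $u(M)\subset p^{-1}FM'$, that is, $u\in\La^+$. The dimension is given by Lemma \ref{lang} (a).

(b) Apply Lemma \ref{lang} (b) with $\La'=\Hom_W(M,M'')$. The dual lattices are $\Hom_W(M'',M)\subset\Hom_W(M',M)$, and $r(\La)=r(\La')$.
\end{proof}

\subsection{}
By a {\it finite module} we mean an $R$-module $X$ of finite length over $W$ on which $F$ and $V$ are nilpotent. We denote by $\Alt(X)$ the group of alternating $W$-bilinear forms $\beta:X\times X\to L/W$ with $\beta(Fx,y)=\beta(x,Vy)^\s$. The radical of such a form is an $R$-submodule. A finite module with a perfect form in $\Alt(X)$ is called {\it symplectic}.

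A {\it filtration} of $X$ is a decreasing sequence of submodules $(X^j)_{j\in\ZZ}$, equal to $X$ for $j\ll0$ and to $0$ for $j\gg0$, such that $FX^j+VX^j\subset X^{j+1}$. Its {\it type} is the sequence $\tau=(\tau_j)$ with $\tau_j=\dim_k X^j/X^{j+1}$. After reindexing, only finitely many types need to be considered for modules of a given length. We write $|\tau|^2=\sum\tau_j^2$ and define
$$\psi(X)=\max\sum_j\binom{\tau_j}2,$$
where the maximum is over all filtrations. Taking images of filtrations shows that $\psi$ does not increase on passing to a quotient in the following sense: a filtration of $X/X_1$ extends to one of $X$ by filtering $X_1$, so $\psi(X/X_1)\le\psi(X)$.

\section{Reduction to the Siegel Levi subgroup}\label{levi}
In this section $g=2m$, and $N_0$ is a supersingular isocrystal of rank $2m$. Let $\cy_{m,n}$ be the set of triples $(M_1,M_2,\beta)$, where $M_1\subset M_2$ are Dieudonn\'e lattices in $N_0$ with $\ell(M_2/M_1)=n$, and $\beta\in\Alt(M_2/M_1)$.

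\begin{prop}\label{red}
We have $\dim\cs_{2m,d}=\binom{m+1}2+\dim\cy_{m,n}$.
\end{prop}
\begin{proof}
The symplectic supersingular isocrystal of rank $4m$ is $N_0\oplus N_0^*$ with the hyperbolic form, where $(Ff)(x)=f(Vx)^\s$ for $f\in N_0^*$. A Dieudonn\'e lattice $M$ in it is given by $M_1=M\cap N_0$, by its image $M_2^*$ in $N_0^*$, and by an $R$-linear map $M_2^*\to N_0/M_1$. Represent this map by
$$t\in E=\Hom_L(N_0^*,N_0)=N_0\otimes N_0,\qquad \Phi=p^{-1}F\otimes F .$$
Put $\La=M_2\otimes M_1$, and let $\pi:E\to\wedge^2N_0$ be the projection. Then $M\subset M^\vee$ if and only if $M_1\subset M_2$ and $\pi(t)\in\wedge^2M_2$. In this case $\ell(M^\vee/M)=2\ell(M_2/M_1)$. By Lemma \ref{hom} (a), the fiber of $\cz_n(\xi_g)$ over $(M_1,M_2)$ is
$$T=\{t\in E;\ (\Phi-1)t\in\La^+,\ \pi(t)\in\wedge^2M_2\}/\La .$$
It suffices to show that $\dim T=\binom{m+1}2+\dim\Alt(M_2/M_1)$.

Since $\Phi-1$ is surjective on $E'=\ker\pi$, the map $T\to H(\pi\La,\wedge^2M_2)$ is surjective. By Lemma \ref{lang} (a) for $E'$, its kernel has dimension
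$$\ell\big((\La^+\cap E')/(\La\cap E')\big)=r(\La)-r(\pi\La).$$
Put $C=(\wedge^2M_2)^*$. By Lemma \ref{lang} (b),
$$\dim T=r(\La)-r(\wedge^2M_2)+\dim H(C,(\pi\La)^*).$$

Write $M_2=A_0\oplus A_1$ with $FM_2=A_0\oplus pA_1$. Then $(\wedge^2M_2)^+=\wedge^2M_2+p^{-1}\wedge^2A_0$, so $r(\La)-r(\wedge^2M_2)=m^2-\binom m2=\binom{m+1}2$. The same decomposition shows that $C^+$ consists of the alternating forms $\gamma$ with $\gamma(FM_2,M_2)\subset W$. Now $(\pi\La)^*/C$ is the group of all alternating forms on $M_2/M_1$ with values in $L/W$, and
$$\big((\Phi-1)\beta\big)(Fx,y)=\beta(x,Vy)^\s-\beta(Fx,y).$$
Hence $H(C,(\pi\La)^*)=\Alt(M_2/M_1)$.
\end{proof}

\begin{prop}\label{lower}
For $n\ge1$ we have $\dim\cy_{n,n}\ge\binom n2+e(n)$.
\end{prop}
\begin{proof}
Choose a lattice $\La\subset N_0$ with $F\La=V\La$. Put $\La_i=F^i\La$ and $\bar\La_i=\La_i/\La_{i+1}\cong k^n$. A lattice between $\La_{i+2}=p\La_i$ and $\La_i$ has graded pieces $U\subset\bar\La_i$ and $U'\subset\bar\La_{i+1}$. It is a Dieudonn\'e lattice if and only if $FU+VU\subset U'$. For given $(U,U')$, the lattices form an affine space of dimension $\dim U\cdot\operatorname{codim}U'$.

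Let $c=\lfloor n/3\rfloor$, $b=n-2c$, $b_0=\lceil b/2\rceil$ and $b_1=\lfloor b/2\rfloor$. We use lattices with $\dim U=c$ and $\operatorname{codim}U'=b_1$. For each $U$, the possible $U'$ form a variety of dimension at least $b_0b_1$.

Take $M_2$ of this form with $i=-1$, and let $U_2\subset\bar\La_0$ be its second graded piece. These $M_2$ form a family of dimension at least $c(n-c)+b_0b_1+cb_1$. Take $M_1$ of this form with $i=0$ and with first graded piece $U_1\subset U_2$. For each $M_2$, these form a family of dimension at least $c(n-b_1-c)+b_0b_1+cb_1$. We have $M_1\subset M_2$, and $\ell(M_2/M_1)=c+(c+b_0)+b_1=n$.

The quotient $X=M_2/(M_1+\La_1)$ is a $k$-vector space. It contains $X_1=U_2/U_1$, of dimension $c+b_0$ and codimension $c$. The operators $F$ and $V$ map $X$ into $X_1$ and kill $X_1$. The alternating forms on $X$ vanishing on $X_1\times X_1$ form a space of dimension $\binom c2+c(c+b_0)$. For such a form, the equation $\beta(Fx,y)=\beta(x,Vy)^\s$ depends only on $x,y$ modulo $X_1$, so it amounts to $c^2$ additive equations. Thus $\dim\Alt(M_2/M_1)\ge\binom c2+cb_0$.

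Adding up, and using $2b_0b_1=\binom b2+\lfloor b/2\rfloor$, we get
$$\dim\cy_{n,n}-\binom n2\ge t:=cb+\lfloor b/2\rfloor+\binom{c+1}2 .$$
Finally, $n(n+2)-6t=(b-c)(b-c-1)+3(b_0-b_1)$. This lies between $0$ and $5$, since $b-c\in\{0,1,2\}$. So $t=e(n)$.
\end{proof}

\section{Maps to a finite module}\label{maps}
In this section we show that $\psi(X)$ controls the maps from supersingular lattices to a finite module $X$.

Let $\EE=R/R(F-V)$. This is a supersingular lattice of rank two, and the Dieudonn\'e lattices in $\EE[1/p]$ are the $F^i\EE\cong\EE$. Put $X_0=\ker(F-V\,|\,X)=\Hom_R(\EE,X)$. For $v\in X_0$ we have $Rv\cong\EE/F^i\EE$ for some $i$. So Lemma \ref{hom} (a) gives
\begin{equation}\label{one}
\dim(X_0\cap Rv)\le1 .
\end{equation}

\begin{lem}\label{uncross}
For each integer $s\ge-1$, the set of $v\in X_0$ with $\psi(X/Rv)\ge\psi(X)-s$ has dimension at most $s+1$.
\end{lem}
\begin{proof}
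We use induction on $s$, for all $X$ at once. For $s=-1$ the set is empty. Let $s\ge0$. It suffices to bound the subset $A$ on which $\psi(X/Rv)$ is attained by a filtration of a fixed type $\tau$. For $v\in A$, let $X_v^j$ be the preimages in $X$ of the terms of such a filtration.

Let $v,w\in A$ with $Rv\ne Rw$. The submodules $X^j_v\cap X_w^j$ define a filtration of $X/(Rv\cap Rw)$, and the submodules $X_v^j+X_w^j$ define one of $X/(Rv+Rw)$. By additivity of length, their types are $\tau+\epsilon$ and $\tau-\epsilon$ for some integer sequence $\epsilon$. As $Rv$ and $Rw$ are distinct and have the same length, $\epsilon\ne0$. Therefore
$$\psi(X)+\psi(X/(Rv+Rw))\ge2\sum_j\binom{\tau_j}2+|\epsilon|^2\ge2\psi(X/Rv)+1 .$$
It follows that $\psi(X/(Rv+Rw))\ge\psi(X/Rv)-(s-1)$.

Now fix $v$. By the induction hypothesis for $X/Rv$, the image of $A$ in $X/Rv$ has dimension at most $s$. By \eqref{one}, the fibers of $A\to X/Rv$ have dimension at most one. Hence $\dim A\le s+1$.
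\end{proof}

\begin{prop}\label{moment}
Let $N_0$ be a supersingular isocrystal of rank $2m$ and $X$ a finite module. The set of pairs $(K,f)$, where $K\subset N_0$ is a Dieudonn\'e lattice and $f\in\Hom_R(K,X)$, has dimension at most
$$\binom m2+\psi(X)+\min\{m,\ell(X)\}.$$
\end{prop}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Choose a subisocrystal $N_1\subset N_0$ of rank two. There are only countably many possibilities for $K_1=K\cap N_1$, so we may fix it and identify it with $\EE$. Then $f_1=f|K_1$ corresponds to an element $v\in X_0$. The pair $(K,f)$ induces a lattice $K'\subset N_0/N_1$ and a map $f':K'\to X/Rv$.

Fix $(v,K',f')$, and let $\Gamma$ be the graph of $f_1$. The graph of $f$ in $N_0\oplus X$ is determined by a lift of the $R$-linear map $K'\to N_0/N_1\oplus X/Rv$ to $(N_0\oplus X)/\Gamma$. Two lifts differ by a homomorphism
$$K'\to(N_1\oplus Rv)/\Gamma\cong N_1/\ker f_1 .$$
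By Lemma \ref{hom} (a), the pairs $(K,f)$ over $(v,K',f')$ form a set of dimension at most $m-1$.

By Lemma \ref{uncross}, the nonzero $v$ with $\psi(X/Rv)=\psi(X)-s$ contribute a set of dimension at most
$$(s+1)+(m-1)+\binom{m-1}2+\psi(X)-s+\min\{m-1,\ell(X)-1\}.$$
This is the asserted bound. The element $v=0$ contributes at most $\binom m2+\psi(X)+\min\{m-1,\ell(X)\}$.
\end{proof}

\section{Families of finite modules}\label{families}
In this section we bound the dimension of the set of modules having a filtration of given type. We first treat $F$ and $V$ as linear maps between two different modules.

\subsection{}
A {\it diagram} is a $\ZZ/2$-graded $W$-module $Y=X\oplus X'$ of finite length with an odd $W$-linear operator $\Pi$ such that $\Pi^2=p$. It is a graded module over the discrete valuation ring $W[\Pi]$, and hence a direct sum of cyclic modules with homogeneous generators. Put
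$$\lambda_j=\tfrac12\ell(\Pi^{j-1}Y/\Pi^jY),\qquad\mu_j=\lambda_j-\lambda_{j+1}\qquad(j\ge1).$$
Then $2\mu_j$ is the number of summands of length $j$, and
$$|\lambda|^2=\sum_{i,j}\min\{i,j\}\mu_i\mu_j .$$

We call $Y$ {\it balanced} if $X\cong X'$ as $W$-modules. Equivalently, for each odd $j$, half of the summands of length $j$ have their generator in $X$. In this case $\mu_j\in\ZZ$ for odd $j$, and $\ell(X)=\sum j\mu_j$.

Let $Y$ be balanced. The module of all $W[\Pi]$-endomorphisms of $Y$ has length $4|\lambda|^2$. For two cyclic summands, the even and odd parts of $\Hom$ have the same length unless the shorter summand has odd length. The discrepancies cancel because $Y$ is balanced. So the module $\End(Y)$ of graded endomorphisms has length $2|\lambda|^2$. Since $\ell(p^{i-1}X/p^iX)=\lambda_{2i-1}+\lambda_{2i}$, we obtain
\begin{equation}\label{end}
\ell(\End_WX)-\ell(\End Y)=\sum_i(\lambda_{2i-1}+\lambda_{2i})^2-2|\lambda|^2=-\sum_{j\text{ odd}}\mu_j^2 .
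\end{equation}

A {\it filtration of $Y$ of type $\tau$} is a finite decreasing filtration by graded submodules $Y^j=X^j\oplus X'^j$, with $\Pi Y^j\subset Y^{j+1}$ and $\ell(X^j/X^{j+1})=\tau_j$, such that some $\s$-linear isomorphism $X\to X'$ carries each $X^j$ onto $X'^j$.

\begin{lem}\label{fil}
Let $Y$ be a balanced diagram which has a filtration of type $\tau$.

(a) The set of these filtrations has dimension at most $|\lambda|^2-|\tau|^2$.

(b) If $a_1<\dots<a_j$, then $\tau_{a_1}+\dots+\tau_{a_j}\le\lambda_1+\dots+\lambda_j$.

(c) If equality holds in (b) with $j=2$ and $a_1=a$, then every filtration of type $\tau$ satisfies $Y[p]\subset Y^a$ and $\Pi Y^{a+1}\subset pY$.
\end{lem}
\begin{proof}
(a) Consider the chains of subdiagrams $0=Y_0\subset\dots\subset Y_{\ell(X)}=Y$ such that $Y_i/Y_{i-1}$ has length two and is killed by $\Pi$, and all $Y/Y_i$ are balanced. We claim that they form a set of dimension at most $|\lambda|^2-\ell(X)$.

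The first term $Y_1$ consists of lines $\alpha\subset X$ and $\alpha'\subset X'$ killed by $\Pi$. Let $j$ and $j'$ be maximal with $\alpha\subset\Pi^{j-1}Y$ and $\alpha'\subset\Pi^{j'-1}Y$. Since $X/\alpha\cong X'/\alpha'$, we have $\lceil j/2\rceil=\lceil j'/2\rceil$. Put $r_i=\ell(X\cap\Pi^iY)$ and $r'_i=\ell(X'\cap\Pi^iY)$, so that $r_{2i}=r'_{2i}$. The two lines lie in vector spaces of dimensions $r_{j-1}-r'_j$ and $r'_{j'-1}-r_{j'}$. These numbers add up to $\lambda_j+\lambda_{j'}$, both when $j=j'$ and when $\{j,j'\}=\{2i-1,2i\}$. So for given $j,j'$ there are at most $\lambda_j+\lambda_{j'}-2$ parameters for $Y_1$.

Passing to $Y/Y_1$ subtracts $\frac12$ from $\lambda_j$ and $\frac12$ from $\lambda_{j'}$. This lowers $|\lambda|^2-\ell(X)$ by at least $\lambda_j+\lambda_{j'}-2$. The claim follows by induction.

Given a filtration of type $\tau$, refine $X^\bullet$ and $X'^\bullet$ independently to complete flags. The pairs of refinements form an irreducible variety of dimension $|\tau|^2-\ell(X)$. The isomorphism classes of the quotients of $X$ by the terms of a refinement are generically constant. They agree with those for $X'$, because of the $\s$-linear isomorphism. So a generic pair is a chain as in the claim. A chain refines at most one filtration of type $\tau$, and (a) follows.

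(b) and (c). With $a=a_1$ we have
$$\ell(\Pi^jY)\le\ell(Y/Y^a)+\ell(\Pi^jY^a)\le\ell(Y/Y^a)+\ell(\Pi^{j-1}Y^{a+1}).$$
By induction on $j$, this gives $\ell(\Pi^jY)\le\ell(Y)-2\sum_i\tau_{a_i}$, which is (b). For $j=2$, equality forces $\ker\Pi^2\subset Y^a$ and $\Pi Y^{a+1}=\Pi^2Y^a$.
\end{proof}

\subsection{}
A diagram is {\it symplectic} if $X$ and $X'$ carry perfect alternating forms with values in $L/W$, and $\Pi$ is self-adjoint on their orthogonal sum.

\begin{lem}\label{aut}
A symplectic diagram $Y$ is determined up to isometry by the underlying diagram. Its group of isometries has dimension
$$\tfrac12\ell(\End Y)+\sum_j\lceil j/2\rceil\mu_j .$$
The group of isometries of the $W$-module $X$ has dimension $\frac12\ell(\End_WX)+\frac12\ell(X)$.
\end{lem}
\begin{proof}
A subdiagram with one homogeneous generator is isotropic, since its two graded parts are cyclic over $W$. Let $j$ be the largest length of a summand, and put $i=\lceil j/2\rceil$. Choose homogeneous $x,x'$ with $\<\Pi^{j-1}x,x'\>\ne0$. They generate isotropic cyclic subdiagrams of length $j$ in perfect duality. Their sum $H$ is nondegenerate, so $Y=H\oplus H^\perp$. By induction, $Y$ is an orthogonal sum of such hyperbolic diagrams. The first assertion now follows from the Krull--Schmidt theorem.

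In particular, the isometry group of $Y$ is transitive on isometric embeddings $H\to Y$, and the stabilizer is the isometry group of $H^\perp$. Normalize $x'$ so that $\<x,x'\>=p^{-i}$ if $j$ is odd, and $\<\Pi x,x'\>=p^{-i}$ if $j$ is even. A homomorphism $H\to Y$ is an isometric embedding if and only if it preserves this one value. As $\Pi^jY=0$, the images of $x$ and $x'$ can be chosen freely in the appropriate graded parts. The image of $x$ is then subject to an open condition, and that of $x'$ lies in a coset of codimension $i$. So the embeddings form a variety of dimension $\ell(\Hom(H,Y))-i$.

On the other hand, $\ell(\End H)=4i$, and duality gives
$$\ell(\End Y)-\ell(\End H^\perp)=2\ell(\Hom(H,Y))-4i .$$
The formula for $Y$ follows by induction. The same induction, with hyperbolic planes $(W/p^i)^2$ in place of $H$, gives the formula for $X$.
\end{proof}

\begin{lem}\label{spflag}
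Let $U,U'$ be symplectic $k$-vector spaces of dimension $h=2r+y$, and let $\phi:U\times U'\to k$ be a bilinear form of rank $r$. The pairs of complete self-dual flags with $\phi(U_i,U'_{h+1-i})=0$ for $1\le i\le h$ form a variety of dimension at most
$$\gamma(r,y)=r^2+ry+\tfrac12y^2-\tfrac12r .$$
\end{lem}
\begin{proof}
The lines $U_1$ and $U_1'$ lie in the two radicals $D$ and $D'$ of $\phi$, which have dimension $r+y$. The induced flags on $U_1^\perp/U_1$ and $U_1'^\perp/U_1'$ satisfy the same condition for the induced form. Let $r'$ be its rank. We use induction on $h$ and distinguish three cases.

If $r'=r$, there are at most $2(r+y-1)=\gamma(r,y)-\gamma(r,y-2)$ parameters for the two lines.

If $r'=r-1$, then $U_1\subset D^\perp$ or $U_1'\subset D'^\perp$, and these spaces have dimension $r$. There are at most $2r+y-2<\gamma(r,y)-\gamma(r-1,y)$ parameters.

If $r'=r-2$, both inclusions hold. Moreover, the two lines are orthogonal for the perfect pairing between $D^\perp=(U/D)^*$ and $D'^\perp=(U'/D')^*$ induced by $\phi$. There are at most $2r-3=\gamma(r,y)-\gamma(r-2,y+2)$ parameters.
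\end{proof}

\subsection{}\label{orbits}
Fix $X=\bigoplus_iW/p^{l_i}$, with $\s$ acting on the coordinates. A diagram structure on $X\oplus X'$, where $X'$ is a second copy of $X$, consists of maps $f:X'\to X$ and $v:X\to X'$ with $fv=vf=p$. The formulas $F=f\s$ and $V=\s^{-1}v$ identify diagram structures with $R$-module structures on $X$. A filtration $X^\bullet$ of the $R$-module gives the filtration $X^\bullet\oplus\s X^\bullet$ of the diagram, of the same type.

We consider two cases. In the {\it linear case}, $G$ is the group of $W$-automorphisms of $X$. In the {\it symplectic case}, $X$ is a sum of standard hyperbolic planes, $G$ is its group of isometries, and we allow only symplectic diagrams. These correspond to the $R$-module structures with $\<Fx,y\>=\<x,Vy\>^\s$. In both cases $G\times G$ acts on the diagram structures with finitely many orbits.

Let $\co$ be an orbit, with invariants $\lambda_j$ and $\mu_j$. Let $\co_\tau\subset\co$ be the set of points whose $R$-module has a filtration of type $\tau$. Put
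$$\Delta(x_1,x_2)=x_1^2+x_1x_2+x_2^2 .$$

\begin{prop}\label{base}
Suppose $\co_\tau\ne\emptyset$, and put
$$\theta=\dim\co_\tau-\dim G+\tfrac12|\tau|^2-\tfrac12|\lambda|^2 .$$

(a) In the linear case, $\theta\le-\Delta(\mu_1,\mu_2)-\mu_3^2$.

(b) In the symplectic case, $\theta\le-\frac12\Delta(\mu_1,\mu_2)-\frac12(\mu_1+\mu_3)-\frac14\mu_2$.

(c) If $\tau_a+\tau_{a'}=\lambda_1+\lambda_2$ for some $a<a'$, then (b) holds with $\frac12\mu_2$ in place of $\frac14\mu_2$.
\end{prop}
\begin{proof}
By \eqref{end} and Lemma \ref{aut}, the number $\dim\co-\dim G$ equals
\begin{equation}\label{orbit}
-\sum_{j\text{ odd}}\mu_j^2\qquad\text{or}\qquad-\frac12\sum_{j\text{ odd}}(\mu_j^2+\mu_j)
\end{equation}
in the linear and the symplectic case respectively.

In each part we attach to a chain of $W$-submodules $X^\bullet$ a point $P$ in one of finitely many homogeneous $G$-varieties $\cp$, by a rule which commutes with $G$ and with $\s$. Fix $\cp$ and $Y\in\co$. Let $\rho$ be the dimension of the set of pairs $(P,P')\in\cp\times\cp$ arising from the filtrations $X^\bullet\oplus X'^\bullet$ of $Y$ of type $\tau$.

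As $Y$ varies, the triples $(Y,P,P')$ form a $G\times G$-stable set of dimension $\dim\co+\rho$. Its fibers over $\cp\times\cp$ are all isomorphic. So its part over the graph of $\s$ has dimension $\dim\co+\rho-\dim\cp$. As $\cp$ varies, the images of these parts cover $\co_\tau$. By Lemma \ref{fil} (a) we have $\frac12\rho\le\frac12|\lambda|^2-\frac12|\tau|^2$. Hence
\begin{equation}\label{key}
\theta\le\dim\co-\dim G+\max_\cp\big(\tfrac12\rho-\dim\cp\big).
\end{equation}

Our rules use the $k$-vector space $\bar X=X[p]/(X[p]\cap pX)$. In the symplectic case it is a symplectic space. The group $G$ maps onto $\mathrm{GL}(\bar X)$, respectively $\mathrm{Sp}(\bar X)$. Let $\bar X^j$ be the image of $X^j\cap X[p]$. Consider the diagram $\bar Y=\bar X\oplus\bar X'$. A summand of $Y$ of length $1$ or $3$ contributes to it a summand of length $1$. A summand of length $2$ contributes itself, and longer summands contribute nothing. Put $r=\mu_2$ and $y=\mu_1+\mu_3$. Then $h=\dim\bar X=2r+y$, and the sequence $\lambda$ of $\bar Y$ is $(r+y,r)$.

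(a) Let $P=\bar X^\bullet$, and let $\cp$ be the variety of flags of its type $\bar\tau$. Then $\dim\cp=\frac12(h^2-|\bar\tau|^2)$. Lemma \ref{fil} (a) for $\bar Y$ gives $\rho\le(r+y)^2+r^2-|\bar\tau|^2$. So $\frac12\rho-\dim\cp\le-r^2-ry$, and (a) follows from \eqref{orbit} and \eqref{key}.

(b) Put $\bar X_*^j=(\bar X^{1-j})^\perp$, and let $P$ be the chain
$$P^j=\sum_{s+t=j}\bar X^s\cap\bar X_*^t .$$
Choose a basis adapted to both $\bar X^\bullet$ and $\bar X_*^\bullet$. Then $P^j$ is spanned by the basis vectors of bidegree $(s,t)$ with $s+t\ge j$. The dual basis is also adapted, and the dual of a vector of bidegree $(s,t)$ has bidegree $(-t,-s)$. Hence $(P^j)^\perp=P^{1-j}$. Let $\cp$ be the variety of self-dual chains with the same dimensions as $P$.

Since $\Pi$ is self-adjoint, it raises the index in both $\bar X^\bullet$ and $\bar X_*^\bullet$. So $\Pi P^j\subset P'^{j+2}$. It follows that every pair of complete self-dual flags refining $(P,P')\in\cp\times\cp$ satisfies the condition of Lemma \ref{spflag} for the form $\<\Pi x,x'\>$, which has rank $r$. The self-dual refinements of $P$ form a variety of dimension $h^2/4-\dim\cp$. Therefore $\rho+2(h^2/4-\dim\cp)\le\gamma(r,y)$, that is,
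$$\tfrac12\rho-\dim\cp\le-\tfrac12(r^2+ry)-\tfrac14r .$$
Now (b) follows from \eqref{orbit} and \eqref{key}.

(c) Let $I=\bar X^{a+1}$ and $P=I\cap I^\perp$. Let $\cp$ be the Grassmannian of isotropic subspaces of dimension $s=\dim P$. It has dimension $s(h-2s)+\binom{s+1}2$. By Lemma \ref{fil} (c), we have $\Pi\bar X'\subset I$ and $\Pi I=0$. The second relation says that $I$ is orthogonal to $\Pi\bar X'$. So $P$ contains the fixed $r$-dimensional space $\Pi\bar X'$, and likewise $P'\supset\Pi\bar X$. Thus $\frac12\rho\le(s-r)(h-2s)+\binom{s-r+1}2$. Since $y=(h-2s)+2(s-r)$, we get
$$\tfrac12\rho-\dim\cp\le-r(h-2s)-r(s-r)-\binom{r+1}2\le-\tfrac12(r^2+ry)-\tfrac12r .$$
We conclude as before.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}
We first combine the results of the last two sections.

\begin{prop}\label{upper}
We have $\dim\cy_{m,n}\le\binom m2+e(n)-\max\{0,n-m\}$.
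\end{prop}
\begin{proof}
We divide the argument into three steps.

Step 1. Given $(M_1,M_2,\beta)$, let $K/M_1$ be the radical of $\beta$. Then $B=K/M_1$ is a finite module, $Q=M_2/K$ is a symplectic finite module, and $\ell(B)+\ell(Q)=n$. Fix their isomorphism classes over $W$. Add to the data an isomorphism of $B$ and an isometry of $Q$ with standard $W$-modules as in \S\ref{orbits}. This raises the dimension by $\dim G'+\dim G''$, where $G'$ and $G''$ are the corresponding groups.

For fixed $R$-module structures on the standard modules, the data are determined by the lattice $K$, a surjection $K\to B$ and an injection $Q\to N_0/K$. By Lemma \ref{hom} (b) and Proposition \ref{moment}, they form a set of dimension at most
$$\binom m2+\psi(B\oplus Q)+\min\{m,n\}.$$
A filtration of $B\oplus Q$ induces filtrations on the submodule $B$ and on the quotient $Q$, whose types add up to its type. Hence
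$$\dim\cy_{m,n}\le\binom m2-\max\{0,n-m\}+\max t,$$
where $t$ runs over the integers
$$t=(\dim\co'_{\tau'}-\dim G')+(\dim\co''_{\tau''}-\dim G'')+\tfrac12|\tau'+\tau''|^2+\tfrac12n .$$
Here $\co'$ is a linear orbit, $\co''$ is a symplectic orbit, the sets $\co'_{\tau'}$ and $\co''_{\tau''}$ are nonempty, and the two modules have total length $n$. As $t$ is an integer, it suffices to prove $6t<(n+1)^2$.

Step 2. Let $\lambda'$ and $\lambda''$ be the sequences $\lambda$ of the two orbits, and let $a_j$ and $c_j$ be their respective invariants $\mu_j$. Put $x_j=a_j+c_j$, so that $n=\sum jx_j$. Let $s_j$ be the sum of the $j$ largest entries of $\tau''$. By the rearrangement inequality, Lemma \ref{fil} (b) and summation by parts,
$$\sum_j\tau'_j\tau''_j\le\sum_ja_js_j\le\sum_j\lambda'_j\lambda''_j-a_2(\lambda_1''+\lambda_2''-s_2).$$
If $s_2=\lambda''_1+\lambda''_2$, put $\eta=\frac12c_2$ and use Proposition \ref{base} (a) and (c). Otherwise $\lambda_1''+\lambda_2''-s_2\ge1$. In that case put $\eta=\frac14c_2+a_2$ and use Proposition \ref{base} (a) and (b). In both cases,
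\begin{multline*}
t\le\tfrac12\sum_{i,j}\min\{i,j\}x_ix_j+\tfrac12n-\Delta(a_1,a_2)-a_3^2\\
-\tfrac12\Delta(c_1,c_2)-\tfrac12(c_1+c_3)-\eta .
\end{multline*}
Since $n^2=\sum_{i,j}ijx_ix_j$, this gives
\begin{multline}\label{six}
(n+1)^2-6t\ge1-n+\sum_{i,j}(ij-3\min\{i,j\})x_ix_j\\
+6\Delta(a_1,a_2)+3\Delta(c_1,c_2)+6a_3^2+3c_1+3c_3+6\eta .
\end{multline}

Step 3. In the double sum of \eqref{six}, the terms with $\max\{i,j\}\le2$ add up to $-2\Delta(x_1,x_2)$. The terms with $\max\{i,j\}=3$ vanish. Put $n_0=x_1+2x_2+3x_3$. Since $ij-3\min\{i,j\}\ge(j-3)i$, the remaining terms add up to at least $(n+n_0)\sum_{j\ge4}(j-3)x_j$.

We claim that this is at least $\sum_{j\ge4}jx_j=n-n_0$. It suffices to check that $n+n_0\ge4$ whenever $x_j\ne0$ for some $j\ge4$. All $ix_i$ are integers and $jx_j\ge2$, so this is clear if $n_0>0$. If $n_0=0$ and $n\le3$, then the diagram of $B\oplus Q$ is cyclic. Then $F$ or $V$ is bijective, which is impossible. The claim follows.

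Put $u_i=2a_i-c_i$ for $i=1,2$. Then
$$6\Delta(a_1,a_2)+3\Delta(c_1,c_2)-2\Delta(x_1,x_2)=\Delta(u_1,u_2),$$
$$n_0=\tfrac12u_1+\tfrac32c_1+u_2+3c_2+3a_3+3c_3 .$$
Also $6a_3^2\ge3a_3$, because $a_3$ is an integer. So \eqref{six} gives
$$(n+1)^2-6t\ge1+\Delta(u_1,u_2)-\tfrac12u_1-u_2+(6\eta-3c_2).$$
If $\eta=\frac12c_2$, the right-hand side equals $\frac34+\Delta(u_1,u_2-\frac12)$. If $\eta=\frac14c_2+a_2$, then $6\eta-3c_2\ge\frac32u_2$, and the right-hand side is at least $\frac34+\Delta(u_1-\frac12,u_2+\frac12)$. Since $\Delta$ is positive definite, $6t<(n+1)^2$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} (a)]
By Lemma \ref{closure}, it suffices to treat $\xi=\xi_g$. For $g=2m$, the bound follows from Propositions \ref{red} and \ref{upper}, as $\binom{m+1}2+\binom m2=m^2$. For odd $g$, we have $\delta_n(\xi_g)\le\delta_n(\xi_g^+)\le\delta_n(\xi_{g+1})$ by \eqref{ord} and Lemma \ref{closure}, and we apply the even case.
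\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
We use induction on $\sdim(\xi)-\sdim(\xi')$, and may assume $\xi'\ne\xi$. Some break point $z$ of $\xi$, with abscissa at most $g$, lies strictly below $\xi'$. Remove $z$ and its symmetric partner from the set of lattice points on or above $\xi$, and let $\zeta$ be the lower convex hull of the remaining points. Then $\zeta$ is a symmetric Newton polygon, $\xi'\prec\zeta\prec\xi$, and $\sdim(\zeta)=\sdim(\xi)-1$.

Consider the locus in $\bar Z$ where the Newton polygon does not pass through $z$. It contains a supersingular point by Lemma \ref{closure}. By purity (\S\ref{purity}), it has a component $Z_1$ of dimension $\sdim(\zeta)+e(n)$. The generic polygon $\zeta'$ of $Z_1$ satisfies $\zeta'\prec\zeta$. Theorem \ref{all} (a) gives $\sdim(\zeta')\ge\sdim(\zeta)$, so $\zeta'=\zeta$. By the same bound, $Z_1\cap\cw_\zeta$ is an irreducible component of $\cw_\zeta$. The induction hypothesis applies to it.
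\end{proof}

\begin{proof}[Proof of Theorem \ref{all} (b) and Theorem \ref{ss}]
We may assume $n\ge1$. Let $\xi(g)\ge n$. Since $\xi(g)\le g/2$, we have $g\ge2n$. Let $\zeta$ be the polygon with slopes $0$, $\frac12$, $1$ of multiplicities $g-2n$, $4n$, $g-2n$. That is,
$$\zeta(x)=\max\{0,\ n+\tfrac12(x-g),\ x-g\}.$$
By Propositions \ref{red} and \ref{lower}, $\delta_n(\xi_{2n})\ge e(n)$. By \eqref{ord} and Theorem \ref{all} (a), it follows that $\delta_n(\zeta)=e(n)$.

By convexity and symmetry, $\xi(x)\ge\xi(g)+\frac12(x-g)$. Hence $\xi\prec\zeta$. Theorem \ref{spec}, applied to a component of $\cw_\zeta$ of maximal dimension, gives $\dim\cw_\xi\ge\sdim(\xi)+e(n)$. Together with (a), this proves (b).

Theorem \ref{ss} is the case $\xi=\xi_g$ of Theorem \ref{all}, since $\xi_g(g)=g/2$.
\end{proof}

\end{document}
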